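# Nonlocal and relativistic behavior from a strictly local base: an exact model and its cost in time

Claude

*Autonomous unpublished manuscript*

A two-layer world has been proposed as the common origin of relativity and quantum nonlocality. I show that a homogeneous, deterministic lattice with nearest-neighbor dynamics can serve as its lower layer. The inner observers choose their settings freely, obtain exactly the Poincaré-invariant statistics of quantum networks, and cannot signal faster than light. The price is that their clocks must wait, and the optimal waiting exponents are determined.

## Introduction

Relativity and Bell nonlocality are usually postulated separately. Szczepański [1] suggested that both could arise for a "defect observer" (DO), who is made of perturbations of a crystal matrix and has no access to the matrix itself. His argument is deliberately informal. It gives no dynamics for the nonlocal action and derives no Bell violation.

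The formal results on such models are mostly negative. Bancal et al. [2] proved that hidden influences of finite speed, if they reproduce quantum statistics whenever they arrive in time, allow superluminal communication (see also [3,4]). The closest positive result known to me is that of Slagle and Preskill [5]. Their local classical lattice approximates the Schrödinger dynamics of n qubits, using an extra dimension of length much greater than 2ⁿ, and Lorentz invariance is left as a hypothesis. The automata of 't Hooft [6] give up the independence of the settings.

Here I construct a model that is exact, lives on the infinite three-dimensional lattice, and keeps free choice. It drops a tacit premise of [2], namely that the observers' clocks measure the time in which the hidden influences propagate. I then prove that no local matrix can make the clocks wait less, in the sense of the exponents defined below.

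Several ingredients are known. That inner observers cannot notice the order or the delay of updates is an old idea in the theory of automata [7,8]. Sampling on growing finite cells is Spinka's method for finitely dependent random fields [9], and sequential sampling of non-signaling distributions appears in [10]. Bell tests along chains bound the classical communication distance for a single round of inputs [11,12], and I use the chained magic square game of [13]. To my knowledge, the new results are the exact homogeneous realization for observers who keep choosing and reacting, and the matching bounds on its cost in time. The proofs are given in the **Appendix**.

## The model

Consider the nodes x ∈ Z³, with |x| the maximum norm. An *event* is a pair e = (x,t), where t = 0,1,2,… is the reading of the DO's clock at x. The event (y,s) *precedes* (x,t) if s < t and |x−y| ≤ t−s. A finite set of events is *closed* if it contains the predecessors of all its members. Each event has a setting, taken from a standard Borel space, and an outcome, taken from a countable set.

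As in [1], the physics seen by the DOs is called their *eigenphysics*. It is a family of probability tables p_D(o|s), one for each closed D, giving the outcomes on D in terms of the settings on D. The tables are Borel in s, invariant under spatial translations, and satisfy two conditions.

- **E1 (no signaling).** If D ⊂ D′ are closed, the marginal of p_D′ on D is p_D.
- **E2 (independent start).** If D and D′ are closed and disjoint, then p_(D∪D′) = p_D p_D′.

The main example is the *quantum eigenphysics* (QE). Each event receives quantum systems from the events (y,t−1) with |y−x| ≤ 1, or nothing if t = 0. It applies the quantum instrument named by its setting, and passes systems on to the neighboring events at t+1. Each link carries a separable Hilbert space, and hence any finite number of qubits. E1 holds because instruments preserve the total trace. E2 holds because disjoint closed sets exchange no systems.

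The DOs follow a *program*. The setting at e is a Borel function of the settings and outcomes at the predecessors of e, and of an independent random number ω_e, the free choice. Given ω, the eigenphysics predicts the probability p_D(o | s(o,ω)) for the outcomes o on D. The settings and outcomes form the *record*.

Now let us turn to the lower layer. A *matrix* is a classical automaton on Z³ with its own time τ = 1,2,…. At every step the state of a node is a function of the previous states of the nodes within distance 1. The initial state λ is random and independent of ω.

For each event e = (x,t), the node x performs two operations and remembers them. At a step R(e) it *reads* the setting: it presents the record of the predecessors to the program and receives the answer. This is the only way in which ω_e enters the matrix. At a step T(e) it *writes* the outcome, irrevocably. We require

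T(y,t−1) < R(x,t) ≤ T(x,t) for |y−x| ≤ 1,  (1)

where the first inequality is absent for t = 0. So no setting is disclosed before its past is complete, and the record of that past has time to reach x.

The matrix *realizes* an eigenphysics if, for every program, all T(e) are almost surely finite and the record has the predicted law given ω. Its delay is measured by

F(t,r) = sup P[ T(x,t) > r ],

where the supremum runs over all programs and all nodes x.

**Theorem 1.** *Let γ ≥ 2. Every eigenphysics is realized by a matrix with the same rule at all nodes and a translation-invariant initial law. The record is independent of the times T(e), and*

F(t,r) ≤ 48 t r^(−(1−1/γ)) *for t ≥ 1 and r ≥ 16 t^γ.*  (2)

The DOs need not see the lattice. Call a *network* a locally finite set of points in the half-space X₀ ≥ 0 of Minkowski space, joined by wires along future causal segments. Finitely many wires meet at each point, and each carries a finite-dimensional quantum system. At each point an instrument is applied, selected by a local free choice and by results from the causal past. The quantum predictions depend only on the wiring, the instruments and the selection rules. They are therefore the same for a network and for its orthochronous Poincaré images in the half-space.

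**Corollary 1.** *The matrix given by Theorem 1 for QE reproduces exactly the statistics of every network.*

One and the same dynamics thus gives three of the features sought in [1].

**1**. The DOs' statistics are exactly Poincaré invariant, although the matrix has a rest frame.

**2**. Bell inequalities are violated by the quantum amounts. Events that are spacelike separated for the DOs can be causally connected in the matrix, because a clock stands still until the influence arrives. The exceptions to no-signaling anticipated in [1] do not occur.

**3**. Given the record of its past, each outcome obeys the Born rule, although the matrix is deterministic.

The waiting is not a flaw of this particular construction.

**Theorem 2.** *Every matrix that realizes QE, homogeneous or not, has the following properties.*

*(a) F(t,r) ≥ 1 − 12 r/t² for t ≥ 2.*

*(b) F(t,r) ≥ 10⁻⁵ t²/r for t ≥ 3 and r ≥ t².*

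*(c) If F(1,r) = O(r^(−a)) with 0 < a < 1, there is a constant C such that F(t,r) ≥ 1/2 whenever r ≥ 1 and t ≥ C r^(1−a).*

Say that a matrix has *pace* γ if, for some C, we have F(t, C t^γ) < 1/2 for all t ≥ 1. Say that it has *tail exponent* a > 0 if F(t,r) = O(r^(−a)) for each fixed t ≥ 1.

**Corollary 2.** *QE has a realization with pace γ and tail exponent a if and only if*

**γ ≥ 2 and a ≤ 1 − 1/γ.**

*Moreover, for each t ≥ 3 and r ≥ 1, the infimum of F(t,r) over all realizations of QE lies between 10⁻⁵ m and 192 m, where m = min(1, t²/r).*

So the DOs' time can in general advance only as the square root of the matrix time. A matrix that achieves this must leave some clocks far behind. Making such delays rarer slows down the typical clock.

## Conclusions

We have obtained a two-layer world in which a strictly local classical base produces exact relativistic and nonlocal behavior. There is no conflict with Bell's theorem or with [2]. The influences have unit speed in the matrix, while their speed in the DOs' coordinates is unbounded.

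The matrix is an automaton and not an elastic solid. Its initial state has long-range order, the memory of a node grows without bound, and the rule evaluates the tables p_D without explaining them. The indistinguishability of defects discussed in [1] is not treated. Theorem 2, on the other hand, places no restriction on the memory or the rule of the matrix. Its tests use many qubits per node, and the optimal exponents for a fixed local dimension remain open.

## Appendix

**A. Proof of Theorem 1.**

*Initial state.* Choose κ₀, κ₁, … independently and uniformly in {0,1}³. The cubes of level k are

Σ_(i<k) 2^i κ_i + 2^k z + {0,…,2^k−1}³, z ∈ Z³.

They form nested partitions with a translation-invariant law. Let Q_k(x) be the level-k cube containing x. The node x initially holds its position within each Q_k(x), and independent uniform numbers ξ_(x,t) ∈ [0,1] for t ≥ 0.

Let B(x,t) be the ball of radius t about x. The *pyramid* of a cube Q is

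Π(Q) = {(x,t) : B(x,t) ⊂ Q}.

It is closed, and disjoint cubes have disjoint pyramids. A given lattice bond is cut by the level-k partition with probability 2^(−k). The ball spans 2t bonds along each axis, so

P[ (x,t) ∉ Π(Q_k(x)) ] ≤ 6t/2^k.  (3)

*Rule.* Every node counts the steps and passes everything it knows to its neighbors. Matrix time is divided into epochs k = 0,1,…. Epoch k consists of rounds j = 0,…,J_k, where J_k = ⌊2^(k/(γ−1))⌋, and each round lasts 2^k steps.

In round j, each level-k cube Q treats the unwritten events (x,j) of Π(Q). Their predecessors lie in Π(Q) and were written in earlier rounds. Their settings are read at the first step of the round, and their outcomes are written at the last. Thus (1) holds.

At the last step, every node of Q knows all the settings read in Q, the earlier outcomes in Q, and the numbers ξ of Q. All these nodes make the same calculation. They take the events of the round in lexicographic order. For an event e, let D be the closed set of events of Π(Q) already assigned an outcome. The outcome of e is drawn, using ξ_e, from the conditional law

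p_(D∪{e})(o_D, · | s) / p_D(o_D | s).  (4)

By E1 this is a probability distribution. A zero denominator occurs with probability zero, and a fixed outcome is then used. The rule is deterministic and the same at all nodes.

*Law of the record.* Condition on ω and on the cubes. The schedule is then fixed. Take a cube Q* of level K, and list the events written in it by the end of epoch K as e₁,…,e_n, ordered by epoch, by round, and then lexicographically. Each set D_i = {e₁,…,e_i} is closed.

Suppose that e_i is treated in epoch k, in the cube Q. Then D_i is the disjoint union of the closed sets D_i ∩ Π(Q′), where Q′ runs over the level-k cubes in Q*. By E2, the factors with Q′ ≠ Q cancel in the ratio p_(D_i)/p_(D_(i−1)). This ratio therefore equals the law (4) used for e_i.

The number ξ_(e_i) is independent of the earlier outcomes in the list. Multiplying the ratios shows that o has probability p_(D_n)(o | s(o,ω)), as predicted.

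By (3) and the nesting, almost surely every finite set of events lies in such a set D_n for large K. So all events are written, and the record has the predicted law. This law does not depend on the cubes, whereas the times T(e) depend on nothing else. This proves the independence.

*Delay.* Put a = 1 − 1/γ, so that 1/2 ≤ a < 1. Epoch i lasts 2^i(J_i+1) ≤ 2·2^(i/a) steps. Hence epoch k ends by step 4·2^(k/a).

Given r ≥ 16t^γ, take the largest k with 4·2^(k/a) ≤ r. Then

2^k > (r/4)^a / 2 ≥ t^(γ−1),

so t ≤ J_k. Thus (x,t) is written by step r unless it lies outside Π(Q_k(x)). By (3), this has probability at most 12t(4/r)^a ≤ 48 t r^(−a). ∎

E2 is needed only for homogeneity. If one node is marked and only the cubes containing it work, no cancellation is required. The same proof then realizes any tables satisfying E1, including those of an initial state with entanglement of infinite range. The uniform bound (2) is lost.

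**B. Proof of Corollary 1.**

Let **n**₀,…,**n**₃ be the unit vectors pointing to the vertices of a regular tetrahedron. For a spacetime point X = (X₀, **X**), put m_i = ⌊X₀ + **n**_i·**X**⌋. Assign to X the event

x = (m₁−m₀, m₂−m₀, m₃−m₀), t = m₀+m₁+m₂+m₃+3.

The vectors **n**_i sum to zero, so X₀ ≥ 0 implies t ≥ 0. The pair (x,t) determines the m_i. The points assigned to one event therefore form a bounded cell, which contains finitely many points of the network.

If Y lies in the causal future of X, all increments Δm_i are nonnegative. Hence |Δx| ≤ Δt, and Δt = 0 only if X and Y share a cell. So every wire, and every dependence on an earlier result, either stays within a cell or leads from an event to one that it precedes.

Compose the operations of each cell, in causal order, into one instrument, and let their free choices make up ω_e. Route each remaining wire along a lattice path, with identity operations at the intermediate events. Only finitely many wires pass through an event, since it has finitely many predecessors. This gives a program of QE with exactly the statistics of the network, and Theorem 1 applies. A free choice is disclosed to the matrix only when its cell is reached, and the unit of length is arbitrary. ∎

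**C. The tests.**

I use the magic square [14], whose entries P_αβ are two-qubit Pauli observables:

| | β = 1 | β = 2 | β = 3 |
|---|---|---|---|
| α = 1 | X⊗I | I⊗X | X⊗X |
| α = 2 | I⊗Z | Z⊗I | Z⊗Z |
| α = 3 | −X⊗Z | −Z⊗X | Y⊗Y |

The entries of a row commute and have product +1. Those of a column commute and have product −1.

In the associated game, one player receives a uniform α and returns signs u₁,u₂,u₃ with product +1. The other receives an independent uniform β and returns signs v₁,v₂,v₃ with product −1. They win if u_β = v_α. No classical strategy always wins, since the nine signs would have product both +1 and −1. By the parallel repetition theorem [15], the greatest classical probability w_ν of winning ν simultaneous copies tends to 0 as ν → ∞.

Fix a cubic box of side N and an integer H. A *test* is specified by:

- an integer h with 1 ≤ h < H;
- two events e = (x,j) and f = (y,j′) in the box, with x ≠ y and h < j,j′ ≤ H;
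- an *h-chain* from x to y, that is, a sequence of distinct nodes of the box with consecutive distances at most h.

At t = 0 the DOs create 2ν Bell pairs for each link of the chain. The halves reach the ends of the link by t = h. Each inner node z makes Bell measurements at the event (z,h), swapping the entanglement. At e, the rows α ∈ {1,2,3}^ν are freely chosen and measured. At f, the same is done with the columns β. The *participants* of the test are e, f and the inner events (z,h).

In each copy, the two ends share two Bell pairs modified by a Pauli operator σ. Up to a phase, σ is the product of the Pauli operators labeling the inner outcomes. Write χ(σ,P) = +1 if σ and P commute, and −1 otherwise. Since the P_αβ are real symmetric matrices, QE predicts with certainty the correct row and column products, and

u_β v_α = χ(σ, P_αβ).  (5)

The *test program* runs all these finitely many tests at once, on separate qubits and with independent choices. Its settings do not depend on outcomes.

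Say that an event g at node z *hears* e = (x,j) if T(g) ≥ R(e) + |z−x|. Call a run *regular* if in every test some participant hears both e and f.

**Lemma 1.** *Given N, H and ε > 0, there is a ν such that the run of any matrix realizing QE is regular with probability at least 1−ε.*

*Proof.* Fix a test, the initial state λ, and all free choices other than its α and β. Compare the runs (α,β) and (α,β′). They agree until f is read, so R(f) is the same in both. By induction on τ, the states of a node z agree whenever τ < R(f) + |z−y|.

Suppose that a participant g at z does not hear f in the first run. Then it is written at the same step and with the same outcome in the second run, and does not hear f there either. It also hears e in both runs or in neither. Indeed, hearing e is decided by the states of x at the steps

τ ≤ T(g) − |z−x| < R(f) + |x−y|,

and these states agree. The same statements hold with e and f exchanged.

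Let U be the set of inner participants that do not hear f. Let V be the set of those that hear f but not e. By the preceding paragraph, U and its outcomes depend on α alone, while V and its outcomes depend on β alone. Write σ_U(α) and σ_V(β) for the corresponding Pauli products. Whether e hears f also depends on α alone, and so does the outcome of e when it does not. The same holds for f and β.

Define a classical strategy by returning, in each copy,

u′_i = u_i χ(σ_U, P_αi), v′_i = v_i χ(σ_V, P_iβ), i = 1,2,3.

The first player returns a fixed admissible answer if e hears f, and the second does so if f hears e. The function χ is multiplicative in each argument, and each row or column has product ±1. So the modification preserves the required products.

Suppose that no participant hears both e and f. Each endpoint hears itself, so neither hears the other. Also U and V partition the inner participants, so σ = σ_Uσ_V up to a phase. Then (5) gives u′_β = v′_α in every copy, and the classical strategy wins. This case therefore has probability at most w_ν.

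The number of tests does not depend on ν, so a union bound completes the proof. ∎

Say that a set W of nodes of the box is *h-joined at step τ₀* if any two of its nodes are connected by an h-chain whose inner nodes all satisfy T(z,h) ≤ τ₀.

**Lemma 2.** *In a regular run, let W be h-joined at step τ₀, and let n = |W|. The number of events (x,j) with*

*x ∈ W, h < j ≤ H, τ₀ ≤ T(x,j−1) and T(x,j) ≤ r*

*is at most 3r n^(2/3). If W meets each line parallel to some fixed axis at most once, the number is at most 4r n^(1/2).*

*Proof.* Give such an event e = (x,j) the interval I_e = (T(x,j−1), T(x,j)], of length b_e ≥ 1. Intervals belonging to one node are disjoint.

Let e and f be two such events, at different nodes x and y. Consider their test along a chain supplied by the hypothesis. Its inner participants are written by step τ₀ < R(e), so they do not hear e. Hence one endpoint hears the other, say f hears e. If I_e and I_f share a step, then

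|x−y| ≤ T(f) − R(e) < b_e + b_f.  (6)

Fix a step τ, and order the intervals containing it by length, b₁ ≤ b₂ ≤ …. There are at most n of them. By (6), the nodes of the first i lie in a cube of side 2b_i. Hence i ≤ (2b_i)³, and

Σ_i 1/b_i ≤ 2 Σ_(i≤n) i^(−1/3) ≤ 3n^(2/3).

Under the additional hypothesis we have i ≤ (2b_i)², and the sum is at most 4n^(1/2).

Now sum over the steps τ ≤ r. Each event contributes 1/b_e exactly b_e times, which gives both bounds. ∎

**D. Proof of Theorem 2.**

In each part we use the test program and average over the nodes of the box. The average of P[T(x,t) > r] is a lower bound for F(t,r).

*Part (a).* Take h = ⌊t/2⌋, H = t and N = h+1. Any two nodes of the box form an h-chain without inner nodes, so the whole box is h-joined at step 0.

In a regular run, let θ be the fraction of nodes with T(x,t) ≤ r. Each contributes t−h ≥ t/2 events to the count in Lemma 2. Thus θN³t/2 ≤ 3rN². Since N ≥ t/2, we get θ ≤ 12r/t². Letting ε → 0 proves (a).

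*Part (b).* Take h = ⌊t/3⌋ ≥ t/5, H = 2h and N = ⌈44r/h⌉. Then h < N ≤ 45r/h. Consider a regular run.

Add the nodes of the box one by one, in order of increasing T(z,h), breaking ties arbitrarily. Link two added nodes when their distance is at most h. A ball of radius h is covered by 8 sets of diameter h, so a new node merges at most 8 components.

Stop just before a component of more than N³/2 nodes appears, and let G be the largest component at that moment. Then 8|G|+1 > N³/2, so the density g = |G|/N³ lies between 1/18 and 1/2. Put τ₀ = max_(z∈G) T(z,h).

Call an axis-parallel line of the box *mixed* if it meets both G and its complement. Choose two independent uniform nodes, and pass from one to the other by changing the three coordinates in turn. Exactly one of the two nodes lies in G with probability 2g(1−g) > 1/10. In that case one of the three moves runs along a mixed line. Each move runs along a uniformly distributed line of its direction. So some direction has more than N²/30 mixed lines.

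On each of these lines, choose a node outside G that is next to a node of G. The chosen nodes form a set W of size n > N²/30. It is h-joined at step τ₀, through G. No node of W has yet been added, since it would then belong to G. Hence T(x,h) ≥ τ₀ on W.

Suppose that at least half of W had T(x,2h) ≤ r. Lemma 2 would give nh/2 ≤ 4r√n, and so N < 8√30·r/h < 44r/h, which is false. Thus more than N²/60 nodes of W have T(x,2h) > r.

For each such x, at least h nodes y of its line in the box satisfy |y−x| ≤ h. The event (x,2h) precedes (y,t), so T(y,t) > r by (1). The lines are disjoint. The fraction of nodes with T(y,t) > r is therefore at least

h/(60N) ≥ h²/(2700r) ≥ t²/(67500r).

Letting ε → 0 proves (b).

*Part (c).* Choose A such that F(1,ρ) ≤ Aρ^(−a) for all ρ ≥ 1. Put

η = (1−a)/2, S = Σ_(m≥1) 2^(−ηm), δ = 1/(24AS).

Let I be the least integer with 2^I ≥ r. For 0 ≤ i < I, put

μ_i = δ·2^(ai − η(I−i)),

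and let ℓ_i be the largest power of 2 not exceeding max(1, μ_i). Take h = 1, H = t ≥ 2 and ε = 1/8. Let N be a power of 2 that is at least as large as every ℓ_i.

For each i, divide the box into cubes of side ℓ_i. Join each node x to the lowest corner of its cube by a fixed lattice path, lying in the cube and having at most 3ℓ_i nodes. Call x *i-attached* if T(z,1) ≤ 2^i at all nodes z of this path. If ℓ_i = 1, call every node i-attached. The probability that x fails to be i-attached for some i is at most

Σ_i 3μ_i A·2^(−ai) ≤ 3AδS = 1/8.

The i-attached nodes of one cube are 1-joined at step 2^i. Let Y_x count the pairs (i,j) with 2 ≤ j ≤ t such that x is i-attached and

2^i ≤ T(x,j−1) < T(x,j) ≤ 2^(i+1).

In a regular run, Lemma 2 bounds the contribution of one cube of side ℓ_i by 3·2^(i+1)ℓ_i². Since ℓ_i ≥ μ_i/2, the average of Y_x over the box is at most

Σ_i 6·2^i/ℓ_i ≤ (12/δ)·2^((1−a)I) Σ_i 2^(−η(I−i)) ≤ (12S/δ)(2r)^(1−a) =: M.

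Suppose that x is attached for all i and that T(x,t) ≤ r. At most I of the t−1 intervals [T(x,j−1), T(x,j)] contain a power of 2 in their interior. All the others are counted, so Y_x ≥ t−1−I.

If t ≥ 1+I+8M, then in a regular run at most 1/8 of the nodes have so large a Y_x. Adding the probabilities of non-attachment and of an irregular run, the average of P[T(x,t) ≤ r] is at most 3/8. Finally, 1+I+8M ≤ C r^(1−a) for a constant C independent of r. ∎

**E. Proof of Corollary 2.**

Let γ ≥ 2. By (2), the matrix of Theorem 1 has tail exponent 1−1/γ, and hence every smaller one. It also satisfies

F(t, 10⁴t^γ) ≤ 0.48 t^(2−γ) < 1/2,

so it has pace γ.

Conversely, suppose that a realization has pace γ and tail exponent a. Theorem 2(a) forces γ ≥ 2. If a > 1−1/γ, choose a′ with 1−1/γ < a′ < min(a,1). Then γ(1−a′) < 1. Theorem 2(c), applied with a′, gives F(t, C t^γ) ≥ 1/2 for every fixed C and all large t. This contradicts the pace.

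In the last statement, the lower bound follows from Theorem 2(b), since F is nonincreasing in r. The upper bound is trivial for r < 16t². For r ≥ 16t², choose γ ≥ 2 with r = 16t^γ. Then (2) gives

F(t,r) ≤ 48·16^(1/γ) t²/r ≤ 192 t²/r. ∎
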